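\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\hh{\mathbb{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{The logarithmic hessian along the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Jong's theorem that a certain polynomial $\eta$
in the first and second derivatives of the Riemann theta function in
dimension $n$ has order $n+1$ and weight $(n+5)/2$ on the theta divisor.
We identify $-\eta$ with the coefficient of $\theta^{-n-1}$ in the hessian
determinant of $\log \theta$. Order and weight then follow together from one
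application of the chain rule. The same argument extends $\eta$ to a theta
function of order $n+1$ on the whole abelian variety.
\end{abstract}

\maketitle

\thispagestyle{empty}

The hessian of the Riemann theta function $\theta$ transforms badly, even
along the theta divisor: differentiating the factor of automorphy produces
cross terms involving the gradient. De Jong \cite{jong} found a combination
$\eta$ of gradient and hessian in which these terms cancel, and whose zeroes
on the smooth part of the theta divisor are the ramification points of the
Gauss map. He proves the cancellation by an induction on minors, and finds the
modular weight in a second computation. The shortest earlier route that we
know is to write $\eta$ as a bordered determinant, as in \cite{gsm} and
\cite{green}, and to remove the cross terms by row and column operations.

In this note we give a proof in which the cross terms never arise. We work on
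the complement of the theta divisor, with $\log \theta$ in place of $\theta$.
Each factor of automorphy is the exponential of a polynomial of degree at most
two, so it merely adds a constant matrix to the hessian of $\log \theta$. The
function $-\eta$ is the leading polar coefficient of the determinant of this
hessian, and adding a constant matrix does not affect that coefficient. The
only results that we quote are the two classical functional equations of
$\theta$. Passing to the logarithm is an old device, in particular for
Fefferman's Monge--Amp\`ere operator; the sources are given in
Remark~\ref{sources}.

\section{Definition and main theorem} \label{mainthm}

Let $n \geq 1$, and let $\hh_n$ be the set of complex symmetric $n$-by-$n$
matrices with positive definite imaginary part. We write vectors as columns
and use ${}^t$ for transposition. The Riemann theta function is
\[ \theta(z,\tau) = \sum_{m \in \zz^n}
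e^{\pi i \, {}^t m \tau m + 2\pi i \, {}^t m z} \, , \qquad
(z,\tau) \in \cc^n \times \hh_n \, . \]
Its first functional equation reads, for $u,v$ in $\zz^n$,
\begin{equation} \label{lattice}
\theta(z+\tau u+v,\tau) =
e^{-\pi i \, {}^t u \tau u - 2\pi i \, {}^t u z} \, \theta(z,\tau) \, .
\end{equation}
For fixed $\tau$ the equation $\theta=0$ therefore defines a divisor $\Theta$
on $A=\cc^n/(\zz^n+\tau\zz^n)$. The sections of $O_A(\Theta)^{\otimes k}$, or
theta functions of order $k$, are the entire functions that satisfy
(\ref{lattice}) with the exponential factor raised to the power $k$.

The second functional equation concerns the group $\Gamma_{1,2}$ of those
$\gamma = \left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right)$
in $\mathrm{Sp}(2n,\zz)$ for which ${}^t a c$ and ${}^t b d$ have even
diagonal. Put
\[ \gamma \cdot (z,\tau) =
\left( {}^t(c\tau+d)^{-1} z , \, (a\tau+b)(c\tau+d)^{-1} \right) \, . \]
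Then for $\gamma$ in $\Gamma_{1,2}$ one has (see \cite{mum}, p.~189)
\begin{equation} \label{modular}
\theta(\gamma \cdot (z,\tau)) = \zeta_\gamma \det(c\tau+d)^{1/2} \,
e^{\pi i \, {}^t z (c\tau+d)^{-1} c z} \, \theta(z,\tau) \, ,
\end{equation}
where $\zeta_\gamma^8=1$. Half-integral powers of $\det(c\tau+d)$ are always
taken to be powers of the square root chosen in this formula.

\begin{definition}
Let $g=(\theta_i)$ be the gradient and $H=(\theta_{ij})$ the hessian of
$\theta$ with respect to $z$. Following \cite{jong} we set
\[ \eta(z,\tau) = {}^t g \, H^c g \, . \]
Here $H^c$ is the matrix of cofactors of $H$, with $H^c=(1)$ if $n=1$.
\end{definition}

The result to be proved is Theorem~1.3 of \cite{jong}. We state it with all
factors of automorphy written out.

\begin{thm}[de Jong] \label{main}
On the theta divisor, $\eta$ has order $n+1$ and weight $(n+5)/2$. That is, at
every point $(z,\tau)$ with $\theta(z,\tau)=0$ we have
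\begin{equation} \label{etalattice}
\eta(z+\tau u+v,\tau) =
e^{(n+1)(-\pi i \, {}^t u \tau u - 2\pi i \, {}^t u z)} \, \eta(z,\tau)
\end{equation}
for all $u,v$ in $\zz^n$, and
\begin{equation} \label{etamodular}
\eta(\gamma \cdot (z,\tau)) = \zeta_\gamma^{n+1} \det(c\tau+d)^{(n+5)/2} \,
e^{(n+1)\pi i \, {}^t z (c\tau+d)^{-1} c z} \, \eta(z,\tau)
\end{equation}
for all $\gamma$ in $\Gamma_{1,2}$. For each $\tau$, the function $\eta$
defines a global section of $O_\Theta(\Theta)^{\otimes n+1}$.
\end{thm}

The divisor $\Theta$ is allowed to be singular or reducible. Along the way we
obtain the following sharper form of the statement on the order.

\begin{prop} \label{extension}
For each $\tau$, the entire function $\eta - \theta \det H$ is a theta
function of order $n+1$ on all of $A$.
\end{prop}

Both results are proved in Section \ref{proof}.

\section{Interpretation} \label{interpretation}

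Fix $\tau$. The Fourier series $\theta(\cdot,\tau)$ is a non-zero entire
function, so the set where $\theta \neq 0$ is dense in $\cc^n$. On this set we
have the logarithmic hessian
\[ L = L(z,\tau) =
\left( \frac{\partial^2 \log \theta}{\partial z_i \partial z_j} \right)
= \frac{H}{\theta} - \frac{g \, {}^t g}{\theta^2} \, , \]
which does not depend on the local branch of the logarithm. We can read off
$\eta$ from the behaviour of its determinant near the theta divisor.

\begin{lem} \label{polar}
Let $S$ be any constant $n$-by-$n$ matrix. Where $\theta \neq 0$ we have
\[ \theta^{n+1} \det(L+S) =
\theta \det(H+\theta S) - {}^t g \, (H+\theta S)^c g \, . \]
In particular, as $z$ approaches a zero $z_0$ of $\theta$, the left hand side
tends to $-\eta(z_0,\tau)$, whatever the matrix $S$.
\end{lem}

\begin{proof}
Put $K=H+\theta S$, so that $\theta (L+S) = K - \theta^{-1} g \, {}^t g$.
Expand the determinant of this difference by linearity in each row. All rows
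of $g \, {}^t g$ are multiples of ${}^t g$, so only terms using at most one of
them survive. Hence
\[ \theta^n \det(L+S) =
\det K - \theta^{-1} \sum_{i,j} \theta_i K^c_{ij} \theta_j \, , \]
and it remains to multiply by $\theta$.
\end{proof}

\begin{example}
For $n=1$ the lemma reads
\[ \theta^2 \left( (\log\theta)'' + S \right) =
\theta \theta'' + S \theta^2 - (\theta')^2 \, , \]
and $\eta=(\theta')^2$. Up to a translation and an additive constant,
$-(\log\theta)''$ is the Weierstrass $\wp$-function. The independence of $S$
says that adding a constant to $\wp$ does not change the coefficient of its
double pole.
\end{example}

\section{Proof of the main theorem} \label{proof}

\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{extension}]
Fix $\tau$. Each of the equations (\ref{lattice}) and (\ref{modular}) has the
form
\begin{equation} \label{common}
\theta(z',\tau') = e^{Q(z)} \, \theta(z,\tau) \, , \qquad z'=Mz+w \, ,
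\end{equation}
where $\tau'$, $w$ and the invertible matrix $M$ do not depend on $z$, and $Q$
is a polynomial of degree at most two. (The factor
$\zeta_\gamma \det(c\tau+d)^{1/2}$ is absorbed in the constant term of $Q$.)
The hessian $S$ of $Q$ is thus a constant matrix. Where $\theta \neq 0$,
taking the hessian of the logarithm of (\ref{common}) gives
\begin{equation} \label{additive}
{}^t M \, L(z',\tau') \, M = L(z,\tau) + S \, .
\end{equation}
Take determinants, and multiply by the $(n+1)$-st power of (\ref{common}):
\begin{equation} \label{key}
(\det M)^2 \cdot \left( \theta^{n+1} \det L \right)(z',\tau') =
e^{(n+1)Q(z)} \cdot \left( \theta^{n+1} \det (L+S) \right)(z,\tau) \, .
\end{equation}
Now let $z$ approach a zero of $\theta(\cdot,\tau)$. Then $z'$ approaches a
zero of $\theta(\cdot,\tau')$, and Lemma \ref{polar}, applied on both sides,
shows that
\[ \eta(z',\tau') = (\det M)^{-2} \, e^{(n+1)Q(z)} \, \eta(z,\tau)
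\qquad \textrm{whenever } \theta(z,\tau)=0 \, . \]

In the case of (\ref{modular}) we have $(\det M)^{-2}=\det(c\tau+d)^2$. As
$2+(n+1)/2=(n+5)/2$, we obtain (\ref{etamodular}).

In the case of (\ref{lattice}) the matrix $M$ is the identity, and we obtain
(\ref{etalattice}). Here moreover $S=0$, so (\ref{key}) and continuity show
that the entire function $\eta-\theta\det H = -\theta^{n+1} \det L$ is a
section of $O_A(\Theta)^{\otimes n+1}$. It is congruent to $\eta$ modulo
$\theta$, so its restriction to $\Theta$ is the required section of
$O_\Theta(\Theta)^{\otimes n+1}$.
\end{proof}

\begin{rem} \label{comparison}
Let us compare this with the proof by bordered determinants. That proof starts
from the expansion
\[ \eta = - \det \left( \begin{array}{cc} H & g \\ {}^t g & 0 \end{array}
\right) \, , \]
noted up to sign by Grushevsky and Salvati Manni \cite{gsm} and taken as the
definition, again up to sign, in \cite{green}. One then derives a
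transformation law for $g$, and another for $H$, which contains the terms
$p_i\theta_j+p_j\theta_i$ with $p=e^Q$. These are removed by row operations
and by column operations, after which $p$ and $M$ are factored out of the
bordered matrix. Such manipulations are standard (cf.\ \cite{fox},
Section~2.1), and we regard that proof as known. It is already much shorter
than the one in Section~4 of \cite{jong}.

In our proof, Lemma \ref{polar} takes the place of the initial expansion. All
the later steps are replaced by taking the determinant of the single identity
(\ref{additive}) and passing to the limit. No transformation law for $g$ or
$H$ is needed, nothing has to be cancelled, and Proposition \ref{extension}
comes without further computation.
\end{rem}

\begin{rem} \label{sources}
The ingredients of the proof are not new. The periodicity of $L$ is a
classical source of abelian functions \cite{mum}. The expansion in Lemma
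\ref{polar} is Cauchy's formula for a rank one perturbation of a determinant;
Fox (\cite{fox}, Section~2.1) records it for a hessian perturbed by a multiple
of $g \, {}^t g$. Cho and Nakayashiki (\cite{cn}, Section~8) note that an
$r$-by-$r$ minor of $L$ has a pole of order at most $r+1$ along $\Theta$. For
$r=n$ this amounts to Proposition \ref{extension}, once the numerator is
computed.

The closest model for the argument is found in several complex variables.
Fefferman's operator \cite{fef} can be written as
$J(u)=u^{n+1}\det(-\partial_i \bar{\partial}_j \log u)$, and its behaviour
under biholomorphic maps can be deduced from this expression
(cf.\ \cite{hpt}, Section~2.4). There the logarithm of the multiplier is
pluriharmonic and drops out, just as $Q$ does for a lattice translation. For a
modular substitution it leaves the matrix $S$ behind. What we add is the
observation that the leading polar coefficient of $\det(L+S)$ is $-\eta$ for
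every $S$, so that this method yields the whole of Theorem \ref{main}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{cn} K. Cho and A. Nakayashiki, \emph{Differential structure of
abelian functions}. arXiv:math/0604267.

\bibitem{fef} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman
kernel, and geometry of pseudoconvex domains}. Ann. of Math. (2) \textbf{103}
(1976), 395--416.

\bibitem{fox} D. J. F. Fox, \emph{Equiaffine geometry of level sets and ruled
hypersurfaces with equiaffine mean curvature zero}. arXiv:1503.09108.

\bibitem{gsm} S. Grushevsky and R. Salvati Manni, \emph{Singularities of the
theta divisor at points of order two}. arXiv:math/0701423.

\bibitem{hpt} P. D. Hislop, P. A. Perry and S.-H. Tang, \emph{CR-invariants
and the scattering operator for complex manifolds with boundary}.
arXiv:0709.1103.

\bibitem{jong} R. de Jong, \emph{Theta functions on the theta divisor}.
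arXiv:math/0611810. Published in Rocky Mountain J. Math. \textbf{40} (2010),
155--176. Our numbering and our description of the proof refer to the arXiv
text; we have not consulted the journal version.

\bibitem{green} R. de Jong, \emph{Gauss map on the theta divisor and Green's
functions}. arXiv:0705.0098.

\bibitem{mum} D. Mumford, \emph{Tata Lectures on Theta I}. Progress in
Mathematics \textbf{28}, Birkh\"auser, Boston, 1983.

\end{thebibliography}

\end{document}
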